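\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\s}{\mathfrak{S}}
\newcommand{\LG}{\mathfrak{L}}
\newcommand{\ZC}{\mathcal{Z}}
\newcommand{\XC}{\mathcal{X}}
\newcommand{\FC}{\mathcal{F}}
\newcommand{\Hb}{\mathbf{H}}
\newcommand{\Zb}{\mathbf{Z}}
\newcommand{\Pa}{\mathrm{P}}
\newcommand{\Nq}{\underline{N}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\git}{/\!\!/}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ker}{Ker}
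\DeclareMathOperator{\Img}{Im}

\begin{document}

\title{Leaf closures in Calogero--Moser varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Bellamy, Maksimau and Schedler: in the Calogero--Moser variety of a wreath product, at any parameter, every leaf closure is normalized by the Calogero--Moser variety of an explicit subquotient of the group, with parameter in the same affine Weyl group orbit.

The proof uses the matrix coefficients of the framing as coordinates on a quiver variety. Beyond the basic structure theory of symplectic reflection algebras, it needs only linear algebra and classical invariant theory. The identification with a quiver variety is proved along the way.
\end{abstract}

\maketitle

\section{Introduction}

Etingof--Ginzburg \cite{EG} constructed Poisson deformations of the quotient $V/G$ of a symplectic vector space by a finite group. They are called Calogero--Moser varieties, after the integrable system that arises when $G$ is the symmetric group. The symplectic leaves of $V/G$ itself are indexed by the conjugacy classes of parabolic subgroups $\Pa\subset G$, that is, stabilizers of vectors. The closure of a leaf is the image of $V^{\Pa}$, and its normalization is $V^{\Pa}/\Nq(\Pa)$, where $\Nq(\Pa)=N_G(\Pa)/\Pa$. Bonnaf\'e \cite[Conjecture~B]{Bonnafe} predicted, for complex reflection groups, that this description survives deformation.

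Fix a finite subgroup $\Gamma\subset \mathrm{SL}(2,\C)$ and take for $G$ the wreath product $\Gamma_n=\Gamma^n\rtimes\s_n$, acting on $V=(\C^2)^n$. A leaf $\LG$ of the Calogero--Moser variety $\ZC_c(\Gamma_n)$ degenerates to a leaf of $V/\Gamma_n$, and so is labeled by a class $(\Pa)$ of parabolic subgroups. The affine Weyl group $W^{\aff}$ attached to $\Gamma$ by the McKay correspondence acts on the parameters $c$. Bellamy, Maksimau and Schedler proved the following \cite[Theorem~1.1]{BMS}.

\begin{thm}\label{thm:main}
Let $c$ be any parameter and $\LG$ a symplectic leaf of $\ZC_c(\Gamma_n)$ with label $(\Pa)$. For some $w\in W^{\aff}$, the normalization of $\overline{\LG}$ is isomorphic to $\ZC_{w^*(c)}(\Nq(\Pa),V^{\Pa})$.
\end{thm}

Our purpose is to give a shorter and more elementary proof. As in \cite{BMS}, there are two cases, according to whether a certain scalar, the level of $c$, vanishes. At non-zero level we also recover the fact that $\overline{\LG}$ is normal, and the isomorphism we construct is Poisson.

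\subsection{Method of proof}

At non-zero level, a point of $\ZC_c(\Gamma_n)$ is represented by matrices $X,Y$, a vector $v$ and a covector $u$ with $[X,Y]-vu$ prescribed. We use as coordinates the \emph{moments} $u\,f(X,Y)\,v$, where $f$ is a non-commutative polynomial. They have three useful properties.
\begin{itemize}
\item They generate the coordinate ring, since their symbols are non-zero multiples of the power sums.
\item Neither they nor their differentials see a direct summand on which $u$ and $v$ vanish.
\item Reflection isomorphisms change them only by terms of lower degree.
\end{itemize}
Given a point, we discard the largest such summand and apply reflections to what remains. The three properties show that the result is a Poisson closed embedding $\ZC_{w^*(c)}(\Gamma_m)\to\ZC_c(\Gamma_n)$ that deforms the obvious embedding $\C^{2m}/\Gamma_m\to\C^{2n}/\Gamma_n$. This one statement identifies the leaf closure, proves that it is normal and computes its label. There is no need to classify the leaves first.

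The plan of removing a summand and then reflecting is that of \cite{BMS}, and of Maksimau's earlier treatment of cyclic $\Gamma$ \cite{Maksimau}; we know of no other proof. In \cite{BMS} the plan is carried out using
\begin{itemize}
\item the isomorphism of $\ZC_c(\Gamma_n)$ with a quiver variety \cite{EG,MartinoStrat};
\item the identification of leaves with representation type strata \cite{MartinoStrat,BS};
\item Crawley-Boevey's theorems on simple dimension vectors, canonical decompositions and normality \cite{CBmoment,CBdecomp,CBnormal}, and Kaledin's results on symplectic singularities \cite{Kaledin};
\item the weights of the basic representation of an affine Lie algebra, through \cite{NakBranching};
\item Losev's induction theorem for leaves \cite{Losev}.
\end{itemize}
We assume none of these. The first is needed only at non-zero level, where the moments give a one-page proof of it (Theorem~\ref{thm:iso}). The others play no role.

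Several of our ingredients are borrowed. The map in Theorem~\ref{thm:iso}, and the uniqueness argument showing that it is Poisson, are due to Etingof--Ginzburg \cite{EG}. The dimension count there adapts an argument for multisymmetric polynomials and commuting matrices; see \cite{Domokos,Vaccarino}. That moments generate the coordinate ring was observed for cyclic $\Gamma$ and generic parameters in \cite{CEET}. The reflection isomorphisms are those of \cite{CBH,Lusztig,Maffei,NakWeyl}; we recall their construction in order to follow the moments. Finally, Proposition~\ref{prop:descent} replaces \cite[Proposition~4.13]{BMS}. Its proof uses the inequality of \cite[Lemma~7.2]{CBmoment}, and ends with a special case of a result on virtual representations from \cite[\S8]{BGK}; both are proved here directly.

\subsection{Outline of the article}

Section~\ref{sec:quiver} contains the linear algebra. In Section~\ref{sec:CM} we give a criterion for recognizing a leaf closure together with its label, and identify $\ZC_c(\Gamma_n)$ with a quiver variety. Theorem~\ref{thm:main} is proved at non-zero level in Section~\ref{sec:nonzero} and at zero level in Section~\ref{sec:zero}.

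\section{Quiver varieties}\label{sec:quiver}

\subsection{Notation}

Let $L=\C x\oplus\C y$ be the space of linear forms on $\C^2$. Let $S_0=\C,S_1,\dots,S_r$ be the irreducible $\Gamma$-modules, and $a_{ij}=a_{ji}$ the multiplicity of $S_i$ in $L\otimes S_j$. We write $e_\Gamma\in\C\Gamma$ for the averaging idempotent and $n\delta$ for the sum of $n$ copies of the regular representation.

A central element $\bc\in\C\Gamma$ is determined by its traces $\bc_i$ on the $S_i$. If $\Gamma\ne1$, then $(a_{ij})$ is the adjacency matrix of an affine Dynkin graph \cite{McKay}; in particular $a_{ii}=0$. The Weyl group $W^{\aff}$ of this graph acts on the centre of $\C\Gamma$ by
\begin{equation}\label{eq:action}
(s_i^*\bc)_i=-\bc_i,\qquad (s_i^*\bc)_j=\bc_j+a_{ij}\bc_i\quad(j\ne i).
\end{equation}
If $\Gamma=1$, then $W^{\aff}=1$. The \emph{level} of $\bc$ is its trace $\sum_j\bc_j\dim S_j$ on the regular representation; we denote it by $-\kappa$. It is $W^{\aff}$-invariant, because $\sum_ja_{ij}\dim S_j=2\dim S_i$.

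\subsection{Quadruples and their moments}

Let $A$ be a finite-dimensional $\Gamma$-module. The space $\End(A)^{\oplus2}\oplus A\oplus A^*$ of all $(X,Y,v,u)$ carries the symplectic form $|\Gamma|^{-1}(\Tr dX\wedge dY+du\wedge dv)$. Viewing $(X,Y)$ as the map $L\to\End(A)$ with $x\mapsto X$, $y\mapsto Y$, we get a symplectic action of $\Gamma$ on this space. Let $\Rep(A)$ be the fixed subspace, and call its elements \emph{quadruples}. The group $G(A)=\Aut_\Gamma(A)$ acts on $\Rep(A)$ with moment map $\mu=[X,Y]-vu$. The quiver variety is the reduced affine Poisson variety
\[
\XC_{\bc}(A)=\mu^{-1}(\bc)\git G(A).
\]
For $f\in\C\langle x,y\rangle$ we define the \emph{moment} $F_f=u\,f(X,Y)\,v$. It does not change when $f$ is averaged over $\Gamma$. We use two classical facts.
\begin{itemize}
\item[(Q1)] The ring $\C[\XC_{\bc}(A)]$ is generated by the moments and the traces $\Tr(\gamma f):=\Tr(\gamma f(X,Y))$, $\gamma\in\Gamma$. This is the first fundamental theorem for matrices, vectors and covectors \cite[\S12]{Procesi}, applied after letting the action of $\Gamma$ on $A$ vary in its closed $\mathrm{GL}(A)$-conjugacy class.
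\item[(Q2)] The variety $\XC_{\bc}(A)$ is smooth and symplectic at the image of a closed free orbit. This is Marsden--Weinstein reduction; see \cite[\S3]{Nak98}.
\end{itemize}

Call a subspace of $A$ \emph{stable} if it is preserved by $X$ and $Y$. A quadruple is \emph{simple} if no proper stable subspace contains $v$ and no non-zero stable subspace is killed by $u$. We allow $A=0$. A quadruple is \emph{unframed} if $v=0$ and $u=0$. The next lemma is standard.

\begin{lem}\label{lem:simple}
Every orbit closure in $\Rep(A)$ contains a direct sum $M\oplus N$ with $M$ simple and $N$ unframed. A quadruple is simple if and only if its orbit is closed and free.
\end{lem}

\begin{proof}
Let $A_2$ be the smallest stable subspace containing $v$, and $A_1$ the largest stable subspace of $A_2$ killed by $u$. Both are $\Gamma$-submodules. Split the filtration $A_1\subset A_2\subset A$, let $\C^\times$ act on the pieces with weights $1,0,-1$, and pass to the limit. This gives $M$ on $A_2/A_1$ and $N$ on $A_1\oplus A/A_2$. If the orbit is closed and free then it contains $M\oplus N$, and the space underlying $N$ is zero, since its scalars lie in the stabilizer.

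Conversely, a simple quadruple has trivial stabilizer because $v$ generates $A$. If it has a limit under a one-parameter subgroup, then the sums of weight spaces $A_{\ge0}$ and $A_{>0}$ are stable, $v\in A_{\ge0}$ and $u(A_{>0})=0$. So all weights are zero, and the orbit is closed by the Hilbert--Mumford criterion.
\end{proof}

\subsection{Admissible reflections}

Put $U=(L\otimes A)\oplus\C$, identified with $A\oplus A\oplus\C$ using the basis $x,y$. Since $x\otimes y-y\otimes x$ is invariant, a quadruple defines $\Gamma$-linear maps
\begin{equation}\label{eq:ab}
a=\begin{pmatrix}Y\\-X\\-u\end{pmatrix}\colon A\to U,\qquad b=\begin{pmatrix}X&Y&v\end{pmatrix}\colon U\to A,\qquad\text{with } ba=\mu.
\end{equation}
We say that an isomorphism $\rho\colon\XC_{\bc'}(A')\to\XC_{\bc}(A)$ is \emph{unitriangular} if, for every homogeneous $f$, the difference $\rho^*F_f-F_f$ is a linear combination of $1$ and of moments $F_g$ with $\deg g<\deg f$. This property is preserved by composition.

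\begin{lem}\label{lem:reflect}
Assume that $\Gamma\neq1$, that $\bc_i\ne0$, and that $\mu^{-1}(\bc)\subset\Rep(A)$ contains a simple quadruple. Let $\eps\in\C\Gamma$ be the central idempotent of $S_i$, and let $A'$ be obtained from $A$ by replacing $\eps A$ with the multiple of $S_i$ of dimension $\dim\eps U-\dim\eps A$. Then $\mu^{-1}(s_i^*\bc)\subset\Rep(A')$ contains a simple quadruple, and there is a unitriangular isomorphism $\XC_{s_i^*\bc}(A')\to\XC_{\bc}(A)$.
\end{lem}

\begin{proof}
Put $B=(1-\eps)A$ and $\theta=\bc_i/\dim S_i$. As $a_{ii}=0$, we have $\eps X\eps=\eps Y\eps=0$, and the module $C:=\eps U=\eps((L\otimes B)\oplus\C)$ depends only on $B$. Since $L\cong L^*$, a quadruple on $A$ amounts to its $B$-block $M_B=(X_B,Y_B,v_B,u_B)$ together with two arbitrary $\Gamma$-linear maps $a_i\colon\eps A\to C$ and $b_i\colon C\to\eps A$, the restrictions of \eqref{eq:ab}. Set $\Theta=a_ib_i\in\End_\Gamma(C)$. Extended by zero to $B\oplus B\oplus\C$, it is the $3\times3$ block matrix $a\eps b$. Let $\Tr_L\Theta=Y\eps X-X\eps Y$ be the sum of its first two diagonal blocks. The equation $\mu=\bc$ becomes
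\begin{equation}\label{eq:split}
b_ia_i=\theta,\qquad \mu(M_B)-\Tr_L\Theta=\bc|_B.
\end{equation}
Let $\mathcal Y$ be the variety of pairs $(M_B,\Theta)$ that satisfy the second equation and have $\Theta(\Theta-\theta)=0$ and $\Img\Theta\cong\eps A$. Because $\theta\ne0$, lifting such a pair to $\mu^{-1}(\bc)$ means choosing an isomorphism $a_i\colon\eps A\to\Img\Theta$. So $\mu^{-1}(\bc)\to\mathcal Y$ is a principal $G(\eps A)$-bundle. Hence $\XC_{\bc}(A)=\mathcal Y\git G(B)$, and by Lemma~\ref{lem:simple} the simple quadruples are those lying over closed free $G(B)$-orbits.

Now replace $\Theta$ by $\Theta'=\Theta-\theta\,\mathrm{Id}_C$. Then $\Theta'(\Theta'+\theta)=0$ and $\Img\Theta'\cong\eps A'$. The extension of $\mathrm{Id}_C$ by zero is the operator $\eps$ on $(L\otimes B)\oplus\C$. Its partial trace $\Tr_L\eps$ is given by a central element of $\C\Gamma$ whose trace on $S_j$ is $\dim\eps(L\otimes S_j)=a_{ij}\dim S_i$. So the second equation of \eqref{eq:split} reads $\mu(M_B)-\Tr_L\Theta'=(s_i^*\bc)|_B$. The shift therefore identifies $\mathcal Y$, equivariantly, with the corresponding variety for $(A',s_i^*\bc)$. This gives the isomorphism and the simple quadruple.

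It remains to compare moments. Let $M$ and $M'$ be corresponding quadruples. The moment $F_1=-\Tr_A\bc$ is constant, so let $f$ be a word of positive length. Insert $1=\eps+(1-\eps)$ between all adjacent factors of $u\,f(X,Y)\,v$. Terms with $\eps$ in two consecutive positions vanish. Thus $F_f(M)$ is a sum of products of entries of $M_B$ and blocks of $\Theta$, and $F_f(M')$ is the same expression in $M_B$ and $\Theta'$. Substitute $\Theta=\Theta'+\theta\eps$, and group the terms by the set of positions at which $\theta\eps$ is chosen. The empty set contributes $F_f(M')$. The blocks of $\eps$ between $L\otimes B$ and $\C$ vanish, and those within $L\otimes B$ are given by elements of $\C\Gamma(1-\eps)$. So any other non-zero contribution is obtained from $u'f(X',Y')v'$ by replacing some pairs of adjacent letters with elements of $\C\Gamma$. Moving the group elements to the right, where they fix $v'$, turns it into a moment of lower degree.
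\end{proof}

\begin{prop}\label{prop:descent}
If $\mu^{-1}(\bc)\subset\Rep(A)$ contains a simple quadruple, then there is a unitriangular isomorphism $\XC_{w^*\bc}(m\delta)\to\XC_{\bc}(A)$ for some $w\in W^{\aff}$ and some $m\ge0$ with $m|\Gamma|\le\dim A$.
\end{prop}

\begin{proof}
We may assume that $\Gamma\ne1$, and we use induction on $\dim A$. For a simple quadruple, the map $a$ is injective and $b$ is surjective. If $\bc_i=0$ then $ba$ vanishes on $\eps A$, and so $\dim\eps U\ge2\dim\eps A$. Therefore, if $\dim\eps U<2\dim\eps A$ for some $i$, then $\bc_i\neq0$ and Lemma~\ref{lem:reflect} replaces $A$ by a smaller module.

Otherwise $(L\otimes A)\oplus\C\cong A\oplus A\oplus K$ for some $\Gamma$-module $K$, necessarily of dimension one. Taking determinants and using $\det L=1$, we see that $K$ is trivial. So the characters satisfy $(\chi_L-2)\chi_A=0$. As $\chi_L(\gamma)\ne2$ for $\gamma\ne1$, the character $\chi_A$ vanishes away from $1$, and $A\cong m\delta$.
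\end{proof}

\section{Calogero--Moser varieties}\label{sec:CM}

Identify $V$ with $V^*$ by the symplectic form $\omega$, and let $x_k,y_k$ be the coordinates on the $k$th copy of $\C^2$. A \emph{parameter} $c$ consists of a number $c_1$ and a class function $\gamma\mapsto c(\gamma)$ on $\Gamma\smallsetminus\{1\}$. It assigns the value $c_1$ to the symplectic reflections $s_{jk}\gamma_j\gamma_k^{-1}$ and the value $c(\gamma)$ to the symplectic reflections $\gamma_k$. Here $s_{jk}$ is a transposition and $\gamma_k$ is $\gamma$ in the $k$th factor. The algebra $\Hb_c(\Gamma_n)$ is the quotient of $TV\rtimes\Gamma_n$ by the relations $[\xi,\eta]=\sum_sc(s)\omega_s(\xi,\eta)s$, where $\omega_s$ equals $\omega$ on $\Img(1-s)$ and has radical $\Ker(1-s)$. Its centre is $\Zb_c(\Gamma_n)$, and $\ZC_c(\Gamma_n)=\Spec\Zb_c(\Gamma_n)$. For $n=1$ the number $c_1$ is arbitrary and has no effect; for $n=0$ the variety is a point. As in \cite[\S3.2]{BMS}, we identify $c$ with the central element
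\[
\bc=-\kappa e_\Gamma+\sum_{\gamma\ne1}c(\gamma)\gamma,\qquad\kappa=\tfrac12c_1|\Gamma|,
\]
which has level $-\kappa$. This defines $w^*(c)$ for $w\in W^{\aff}$.

Filter $\Hb=\Hb_c(\Gamma_n)$ by placing $V$ in degree one and $\Gamma_n$ in degree zero. Let $\FC_d$ be the induced filtration of $\Zb=\Zb_c(\Gamma_n)$, and $e$ the averaging idempotent of $\Gamma_n$. We need the following general facts.
\begin{itemize}
\item[(C1)] The ring $\Zb$ is a normal domain with $\gr\Zb=\C[V]^{\Gamma_n}$, and multiplication by $e$ identifies it with the filtered algebra $e\Hb e$. It has a Poisson bracket, obtained by adding $t\omega(\xi,\eta)$ to the relations. This bracket lowers degree by two and induces the standard bracket on $\C[V]^{\Gamma_n}$ \cite[\S\S2--3]{EG}.
\item[(C2)] The fibre of $\Hb e$ at a smooth point of $\ZC_c(\Gamma_n)$ is an $\Hb$-module affording the regular representation of $\Gamma_n$ \cite[Theorem~1.7]{EG}.
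\item[(C3)] The symplectic leaves are irreducible and locally closed. The dimension of a leaf is the rank of the bracket at any of its points, and a leaf lies in every closed Poisson subvariety that it meets \cite[Proposition~3.7, Theorem~7.8]{BG}.
\item[(C4)] If $\mathfrak p$ is the ideal of a leaf closure, then the zero set of $\gr\mathfrak p$ is the image of $V^{\Pa}$ in $V/\Gamma_n$ for some parabolic subgroup $\Pa$, unique up to conjugacy \cite[Theorem~2.8]{MartinoAss}. By definition, $(\Pa)$ is the \emph{label} of the leaf.
\end{itemize}

For a commutative $\C$-algebra $R$, the algebra $(R^{\otimes n})^{\s_n}$ is generated by the power sums $p_f=\sum_k f_{(k)}$, where $f_{(k)}$ is $f\in R$ placed in the $k$th factor \cite[Chapter~II]{Weyl}. Taking $R=\C[x,y]^\Gamma$ gives generators of $\C[V]^{\Gamma_n}$. For $f\in\C\langle x,y\rangle^\Gamma$ homogeneous of degree $d$, with image $\bar f\in\C[x,y]^\Gamma$, put
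\[
T_f=\sum_{k=1}^ne\,f(x_k,y_k)\,e\in\FC_d.
\]
Its class in $\FC_d/\FC_{d-1}$ is $p_{\bar f}$. Consequently,
\begin{equation}\label{eq:span}
\FC_d\text{ is spanned by the products }T_{f_1}\cdots T_{f_k}\text{ with }\textstyle\sum_j\deg f_j\le d.
\end{equation}

\begin{lem}[{cf.\ \cite[Lemma~2.23]{EG}}]\label{lem:unique}
There is only one Poisson bracket on $\Zb$ that lowers degree by two and induces the standard bracket on $\C[V]^{\Gamma_n}$.
\end{lem}

\begin{proof}
If two such brackets differ, the leading term of their difference is a non-zero biderivation of $\C[V]^{\Gamma_n}$ of degree at most $-3$. It lifts to a bivector field on the locus in $V$ where $\Gamma_n$ acts freely, and extends over the complement, which has codimension at least two. But a non-zero polynomial bivector field has degree at least $-2$.
\end{proof}

\subsection{Parabolic subgroups}

Up to conjugacy, a parabolic subgroup has the form $\Pa=\s_\lambda\times\Gamma_q$, where $\lambda=(\lambda_1,\dots,\lambda_\ell)$ is a partition of $n-q$, and $q=0$ if $\Gamma=1$. The space $V^{\Pa}$ consists of the vectors
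\begin{equation}\label{eq:VP}
(\underbrace{z_1,\dots,z_1}_{\lambda_1},\dots,\underbrace{z_\ell,\dots,z_\ell}_{\lambda_\ell},\underbrace{0,\dots,0}_{q}),\qquad z_k\in\C^2.
\end{equation}
The normalizer of $\Pa$ acts on it by permuting blocks of equal size and applying an element of $\Gamma$ to each block. So $\Nq(\Pa)=\prod_j\Gamma_{n_j}$, where $n_j$ is the number of parts of $\lambda$ equal to $j$, and $\ZC_{c}(\Nq(\Pa),V^{\Pa})=\prod_j\ZC_{c}(\Gamma_{n_j})$.

The next lemma reduces Theorem~\ref{thm:main} to deforming the restriction map $\C[V]^{\Gamma_n}\to\C[V^{\Pa}]^{\Nq(\Pa)}$.

\begin{lem}\label{lem:criterion}
Let $\pi\colon\ZC_{c'}(\Nq(\Pa),V^{\Pa})\to\ZC_c(\Gamma_n)$ be a generically injective morphism, and $z$ a point of its image. Assume that
\begin{enumerate}
\item[(i)] $\pi^*$ preserves filtrations, and $\gr\pi^*$ is restriction to $V^{\Pa}$;
\item[(ii)] $\Ker\pi^*$ is a Poisson ideal;
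\item[(iii)] the bracket of $\ZC_c(\Gamma_n)$ has rank at least $\dim V^{\Pa}$ at $z$.
\end{enumerate}
Then the leaf $\LG$ through $z$ has label $(\Pa)$, and $\pi$ is the normalization of $\overline{\LG}$.
\end{lem}

\begin{proof}
The map $\gr\pi^*$ is finite, hence so is $\pi$. Its source is normal, so $\pi$ is the normalization of its image, a closed irreducible subvariety of dimension $\dim V^{\Pa}$. By (ii), (iii) and (C3), this image is $\overline{\LG}$. The zero set of $\gr\Ker\pi^*$ is irreducible by (C4), and has dimension $\dim\LG=\dim V^{\Pa}$. It contains the image of $V^{\Pa}$, because $\gr\Ker\pi^*\subset\Ker\gr\pi^*$. So the two are equal.
\end{proof}

\subsection{Calogero--Moser varieties as quiver varieties}

The following isomorphism is due to Etingof--Ginzburg \cite[Theorem~11.16]{EG} for generic $c$, and to Martino \cite[Theorem~1.4]{MartinoStrat} in general. We need to know its effect on moments, and we give a direct proof.

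\begin{thm}\label{thm:iso}
If $\kappa\ne0$, there is an isomorphism of Poisson algebras $\C[\XC_{\bc}(n\delta)]\to\Zb_c(\Gamma_n)$ sending $F_f$ to $\kappa T_f$ for every homogeneous $f\in\C\langle x,y\rangle^\Gamma$.
\end{thm}

\begin{proof}
We may assume that $n\ge1$. Filter $O=\C[\XC_{\bc}(n\delta)]$ by giving the generators $F_f$ and $\Tr(\gamma f)$ of (Q1) degree $\deg f$, and write $O_d$ for the filtered pieces. The generators of degree zero are constants.

\smallskip
\emph{Step 1: the moments generate.} Exchanging two adjacent letters of a word $f$ produces, through $[X,Y]=\bc+vu$, only terms of lower degree. So the classes of $F_f$ and $\Tr(\gamma f)$ in $\gr O$ depend only on $\bar f$. For $l\in L$ and a word $g$, cyclicity gives $\Tr(\gamma\, l\,g)=\Tr(\gamma\, g\,\gamma(l))$. If $\gamma\ne1$ then $1-\gamma$ is invertible on $L$, and so $\Tr(\gamma f)=0$ in $\gr O$ whenever $\deg f>0$. Next,
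\[
0=\Tr[X,X^jY^{k+1}]=\sum_{i=0}^k\Tr\big((\bc+vu)Y^{k-i}X^jY^i\big).
\]
The $k+1$ summands have the same class in $\gr O$, and the coefficient of $1$ in $\bc$ is $-\kappa/|\Gamma|$. Hence, for $f$ homogeneous of positive degree,
\begin{equation}\label{eq:key}
F_f=\kappa|\Gamma|^{-1}\Tr(f)=\kappa\Tr(e_\Gamma f)\qquad\text{in }\gr O.
\end{equation}
Since $\kappa\neq0$, the $F_f$ with $f$ invariant generate $\gr O$.

\smallskip
\emph{Step 2: an upper bound.} For invariant $f$, the function $t_f=\Tr(e_\Gamma f)$ is the trace of $f(X,Y)$ on the $n$-dimensional space $(n\delta)^\Gamma$. The $(n+1)$st exterior power of this space vanishes, so
\[
\sum_{\sigma\in\s_{n+1}}\operatorname{sgn}(\sigma)\prod_{\text{cycles }(i_1\dots i_k)\text{ of }\sigma}t_{f_{i_1}\cdots f_{i_k}}=0.
\]
This expresses a product of $n+1$ of the $t_f$ through shorter products. Hence $\gr O$ is spanned by the products of at most $n$ of the $t_f$, with $\bar f$ running over a homogeneous basis of the positive degree part of $R=\C[x,y]^\Gamma$. Multisets of at most $n$ such basis elements also index a homogeneous basis of $(R^{\otimes n})^{\s_n}=\gr\Zb$. Thus $\dim O_d\le\dim\FC_d$.

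\smallskip
\emph{Step 3: the map.} Let $E$ be the fibre of $\Hb e$ at a smooth point $z$, and put $A=E^{\Gamma_{n-1}}$, where $\Gamma_{n-1}$ acts on the last $n-1$ copies of $\C^2$. The elements $x_1$, $y_1$ and $\gamma_1$ preserve $A$. By (C2), we have $A\cong n\delta$, and $e$ has rank one on $A$. One of the defining relations of $\Hb$ is
\[
[x_1,y_1]=\sum_{\gamma\ne1}c(\gamma)\gamma_1+\frac{c_1}{2}\sum_{k>1}\sum_{\gamma\in\Gamma}s_{1k}\gamma_1\gamma_k^{-1}.
\]
The elements $\gamma_1$ and $s_{1k}\gamma_1\gamma_k^{-1}$ represent the cosets $\Gamma_n/\Gamma_{n-1}$, so the double sum acts on $A$ as $|\Gamma|(ne-e_\Gamma)$. That is, $[x_1,y_1]=\bc+n\kappa e$ on $A$. Writing $n\kappa e|_A=vu$, we obtain a quadruple $(x_1,y_1,v,u)\in\mu^{-1}(\bc)$ with moments
\[
F_f=n\kappa\Tr_A\big(e\,f(x_1,y_1)\,e\big)=\kappa T_f(z).
\]
Smooth points are dense, so every polynomial relation among the $F_f$ holds among the $\kappa T_f$. By Step 1, $F_f\mapsto\kappa T_f$ defines a homomorphism $O\to\Zb$, and by \eqref{eq:span} it maps $O_d$ onto $\FC_d$. By Step 2 it is an isomorphism of filtered algebras.

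\smallskip
\emph{Step 4: the bracket.} By \eqref{eq:key}, the functions $h_f=|\Gamma|^{-1}\Tr(f)$ with $f$ invariant have symbols $p_{\bar f}$, which generate $\gr O$. They are restrictions of $\Gamma$-invariant functions on the space of all $(X,Y,v,u)$, so their brackets may be computed there. We find $\{h_f,h_g\}=h_k$ with $k=\partial_xf\,\partial_yg-\partial_yf\,\partial_xg$, where $\partial_x,\partial_y$ are the cyclic derivatives. Here $k$ has degree $\deg f+\deg g-2$ and $\bar k=\{\bar f,\bar g\}$. Lemma~\ref{lem:unique} now shows that the isomorphism is Poisson.
\end{proof}

\section{Non-zero level}\label{sec:nonzero}

\begin{thm}\label{thm:nonzero}
Assume that $\kappa\ne0$, and let $\LG$ be a leaf of $\ZC_c(\Gamma_n)$. There exist $0\le m\le n$ and $w\in W^{\aff}$ such that $\LG$ has label $(\Gamma_{n-m})$ and $\overline{\LG}\cong\ZC_{w^*(c)}(\Gamma_m)$ as Poisson varieties.
\end{thm}

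\begin{proof}
Identify $\ZC_c(\Gamma_n)$ with $\XC_{\bc}(n\delta)$ by Theorem~\ref{thm:iso}, and choose $z\in\LG$. By Lemma~\ref{lem:simple}, $z=[M\oplus N]$, where $M$ is a simple quadruple on some module $A$ and $N$ is unframed. Proposition~\ref{prop:descent} provides $w$, $m\le n$ and a unitriangular isomorphism $\rho$. Let $\pi$ be the composite
\[
\ZC_{w^*(c)}(\Gamma_m)=\XC_{w^*\bc}(m\delta)\xrightarrow{\ \rho\ }\XC_{\bc}(A)\xrightarrow{\ \iota\ }\XC_{\bc}(n\delta)=\ZC_c(\Gamma_n),\qquad\iota[M']=[M'\oplus N].
\]
If $\Gamma=1$, then taking the trace of $[X,Y]=-\kappa$ on $N$ shows that $N$ has dimension zero, so $m=n$. In all cases, then, $\Pa=\Gamma_{n-m}$ has $V^{\Pa}=(\C^2)^m\times\{0\}$ and $\Nq(\Pa)=\Gamma_m$. We check the hypotheses of Lemma~\ref{lem:criterion}.

(i) Since $N$ is unframed, $\iota^*F_f=F_f$. Since $\rho$ is unitriangular and $w$ preserves $\kappa$, it follows that $\pi^*T_f=T_f$ modulo terms of lower degree, for $\deg f>0$. By \eqref{eq:span}, $\pi^*$ preserves filtrations. Moreover, $\gr\pi^*$ sends each power sum of positive degree on $(\C^2)^n$ to the same power sum on $(\C^2)^m$, so it is restriction to $V^{\Pa}$. This map is surjective. Hence $\pi^*$ is surjective on each filtered piece, and $\pi$ and $\iota$ are closed embeddings.

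(ii) The differential of $F_f=u\,f(X,Y)\,v$ is a sum of terms in each of which one factor is varied. At $M'\oplus N$, the operators $X,Y$ are block diagonal and $u,v$ are supported on $A$. So the differential there factors through the symplectic projection $\Rep(n\delta)\to\Rep(A)$ onto the $A$-block. It follows that $\{F_f,F_g\}(M'\oplus N)=\{F_f,F_g\}(M')$. The moments generate $\C[\XC_{\bc}(n\delta)]$, so $\iota$ is Poisson, and $\Ker\pi^*=\Ker\iota^*$ is a Poisson ideal.

(iii) As $\iota$ is a Poisson closed embedding, the rank of the bracket at $z$ equals its rank at $[M]\in\XC_{\bc}(A)$. By Lemma~\ref{lem:simple} and (Q2), this is the dimension $2m$ of the irreducible variety $\XC_{\bc}(A)\cong\ZC_{w^*(c)}(\Gamma_m)$.

Thus $\LG$ has label $(\Gamma_{n-m})$, and the closed embedding $\pi$ has image $\overline{\LG}$. The bracket that $\Zb_{w^*(c)}(\Gamma_m)$ inherits as a quotient of $\Zb_c(\Gamma_n)$ satisfies the conditions of Lemma~\ref{lem:unique}, by (i). So $\pi$ is Poisson.
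\end{proof}

\begin{rem}
The proof computes $w$ from $A$ alone. Let $k_j$ be the multiplicity of $S_j$ in the virtual module $(L\otimes A)+\C-2A$. Lemma~\ref{lem:reflect} replaces $A$ by $A+k_iS_i$, and so transforms the vector $(k_j)$ by the rule \eqref{eq:action}. One reflects at a negative coordinate until none is left.

For example, let $|\Gamma|=2$ and $(\bc_0,\bc_1)=(j-1,-j)$ for an integer $j\ge1$, and suppose that $N$ has multiplicities $k(j,j-1)$. Then $(k_0,k_1)=(1+2k,-2k)$, so $w=(s_0s_1)^k$ and the new parameter is $(j+2k-1,-j-2k)$. This agrees with the type $\mathsf B$ computation in \cite[\S9]{BMS}.
\end{rem}

\section{Zero level}\label{sec:zero}

Now let $\kappa=0$, so that $c_1=0$. Then $\Hb_c(\Gamma_n)=\Hb_c(\Gamma)^{\otimes n}\rtimes\s_n$, and the same holds for the deformation that defines the bracket. Put $R=\Zb_c(\Gamma)$. By (C1), $\Zb_c(\Gamma_n)=(R^{\otimes n})^{\s_n}$ as filtered Poisson algebras. So $\ZC_c(\Gamma_n)$ is the $n$th symmetric power of the surface $\Sigma=\Spec R$, as in \cite[\S5]{BMS}, and we write its points as cycles.

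\begin{thm}\label{thm:zero}
Assume that $\kappa=0$, and let $\LG$ be a leaf of $\ZC_c(\Gamma_n)$ with label $(\Pa)$. Then the normalization of $\overline{\LG}$ is isomorphic to $\ZC_c(\Nq(\Pa),V^{\Pa})$.
\end{thm}

\begin{proof}
Choose $z\in\LG$, and write $z=\sum_{k=1}^\ell\lambda_kz_k+D$. Here the $z_k$ are distinct points of $\Sigma$ at which the bracket is non-zero, and $D$ is a cycle, of degree $q$ say, supported where the bracket vanishes. If $\Gamma=1$ then $\Sigma=\C^2$ and $q=0$. Let $\Pa'=\s_\lambda\times\Gamma_q$. The map $(z'_1,\dots,z'_\ell)\mapsto\sum_k\lambda_kz'_k+D$ induces a generically injective morphism
\[
\pi\colon\ZC_c(\Nq(\Pa'),V^{\Pa'})=\Sigma^\ell\big/\textstyle\prod_j\s_{n_j}\longrightarrow\ZC_c(\Gamma_n),
\]
whose image contains $z$. For $f\in R$ we have
\[
\pi^*p_f=\sum_{k=1}^\ell\lambda_kf_{(k)}+f(D),
\]
where $f(D)$ is the sum of the values of $f$ on $D$. Again we check the hypotheses of Lemma~\ref{lem:criterion}.

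(i) For $f$ of positive degree, the constant $f(D)$ is a term of lower degree. So $\pi^*$ preserves filtrations, and $\gr\pi^*$ is restriction to the subspace \eqref{eq:VP}.

(ii) Divide the bracket on the $k$th factor of $\Sigma^\ell$ by $\lambda_k$. Since $\{p_f,p_g\}=p_{\{f,g\}}$ and $\{f,g\}(D)=0$, the map $\pi^*$ then respects brackets of generators. So its kernel is a Poisson ideal.

(iii) We have $\{p_f,p_g\}(z)=\sum_k\lambda_k\{f,g\}(z_k)$. The differentials of a function at the distinct points $z_k$ can be prescribed independently, so the bracket has rank at least $2\ell=\dim V^{\Pa'}$ at $z$.

Hence $(\Pa')=(\Pa)$, and $\pi$ is the normalization of $\overline{\LG}$.
\end{proof}

Theorems~\ref{thm:nonzero} and~\ref{thm:zero} together prove Theorem~\ref{thm:main}, with $w=1$ at zero level.

\end{document}
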